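\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\begin{center}
\textbf{\Large SOV for the 8-vertex reflection algebra on spin-1/2 chains\\[3pt]
by signed permutations of the inhomogeneities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract}\quad We give a short proof of the theorem of Faldella and Niccoli on the
transfer matrix of the inhomogeneous open XYZ chain with general integrable boundaries: the
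eigenvalues are the solutions of $N$ quadratic equations, they are simple, and the eigenstates are
separate states. The left and right separation of variables (SOV) bases are obtained by transporting
two product states with the $R$- and $K$-matrices which permute the inhomogeneities and change their
signs. Their pairing is computed in closed form from one identity of Baxter. No gauge transformed
algebra is needed, and the inhomogeneities are subject only to explicit non-coincidence conditions.
The description of the eigenvalues is proven for all boundary parameters. Simplicity and the
eigenstate formulae are proven under the exact condition for the SOV states to form a basis, which
corrects the condition printed in the original paper.
\end{quote}

\tableofcontents

\section{Introduction}

The quantum inverse scattering method describes the open XYZ spin-1/2 chain with arbitrary boundary
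fields by a commuting family of transfer matrices $\T(\lambda)$, built from the 8-vertex reflection
algebra \cite{Skl88,IK}. For a chain of $N$ sites with inhomogeneities $\xi_1,\dots,\xi_N$, Faldella
and Niccoli \cite[Theorem 5.2]{FN} solved the spectral problem of this family by Sklyanin's
separation of variables (SOV) \cite{Skl95}. The hard part is to construct a basis, labelled by
$\{0,1\}^N$, on which $\T(\xi_n\pm\eta/2)$ changes the $n$-th label only. We obtain this basis from
the equivalence of the chains whose inhomogeneities differ by a signed permutation. Each of these
chains has a left and a right product state. Carried back to the original chain, these states depend
on the $N$ signs and not on the ordering. Any given inhomogeneity may therefore be placed on the last
site, and there both the action of the transfer matrix and the orthogonality of the states are
identities in $\mathbb{C}^2$. The remaining diagonal pairings obey a one-term recursion in $N$.

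Two proofs are available in the literature. The first one \cite{FN}, reworked in \cite{NT25}, uses
the vertex-IRF transformation as in \cite{FHSY}. It requires the dynamical commutation relations of
the gauged generators, their parity relations and quantum determinants, the pseudo-diagonalization of
one generator and interpolation formulae for two others. None of these steps occurs below. The second
one is due to Niccoli and Terras \cite{NT24} and follows Maillet and Niccoli \cite{MN}. It is much
lighter, as it generates the basis by applying the transfer matrix to an unspecified covector and
then uses the fusion relations. However, the basis property is obtained there only for almost all
inhomogeneities, by reference to an asymptotic computation made in \cite{MN} for the 6-vertex case.
The exceptional set is not known, and the right basis starts from a vector defined implicitly by
duality. Our Proposition \ref{pairing} replaces both the genericity argument and the construction of
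the dual basis by one explicit formula, and the fusion relations are not needed as an input.

Several of our ingredients are known. The operators attached to signed permutations are those of
Cherednik \cite{Che}. Lemma \ref{last} is a form of the relation between transfer matrices and
scattering matrices, due to Gaudin for closed chains and proven for open chains in \cite{SV,Vla}. The
properties in Section \ref{sec:prop} are standard \cite{GZ,FN,CYSW,NT24}, and we include their proofs.
The interpolation step in Section \ref{sec:spec} is the one of \cite{FN,MN}. Bases generated by
products of $R$-matrices were related to SOV for the closed XXX chain in \cite{Ter}, and a basis with
diagonal Gram matrix was built from solutions of the Yang-Baxter and reflection equations for the
two-boundary Temperley-Lieb algebra in \cite{dGN}. Our contribution is the construction of the SOV
states and the computation of their pairing in Section \ref{sec:sov}.

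The statement printed in \cite{FN} leaves some non-degeneracy assumptions implicit, and its simplicity
claim is false for some special boundaries. Theorem \ref{main} makes the assumptions explicit. In
Section \ref{sec:comp} we show that our states are those of \cite{FN}, and that our assumptions hold
whenever the SOV construction of that paper is valid.

\section{Reflection algebra}

\subsection{Representations on spin-1/2 chains}

We write $\theta_j(\lambda)=\theta_j(\lambda|\omega)$ and $\vartheta_j(\lambda)=\theta_j(\lambda|2\omega)$
for the Jacobi theta functions, and
\[
\theta=\theta_1,\qquad q=e^{i\pi\omega},\qquad \Gamma=\pi\mathbb{Z}+\pi\omega\mathbb{Z},\qquad
\rho(\lambda)=\theta(\eta+\lambda)\theta(\eta-\lambda).
\]
With $\vartheta_j^\pm=\vartheta_j(x\pm y)$, Watson's identities \cite[\S20.7]{DLMF} read
\begin{align}
\theta_1(x)\theta_2(y)&=\vartheta_1^+\vartheta_4^-+\vartheta_4^+\vartheta_1^-,&
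\theta_4(x)\theta_3(y)&=\vartheta_4^+\vartheta_4^-+\vartheta_1^+\vartheta_1^-,\label{W1}\\
\theta_{2,1}(x)\theta_{2,1}(y)&=\vartheta_3^+\vartheta_2^-\pm\vartheta_2^+\vartheta_3^-,&
\theta_{3,4}(x)\theta_{3,4}(y)&=\vartheta_3^+\vartheta_3^-\pm\vartheta_2^+\vartheta_2^-.\label{W2}
\end{align}
The 8-vertex $R$-matrix is, with $\nu=2/(\theta_2(0)\vartheta_4(0))$,
\[
R(\lambda)=\begin{pmatrix}\mathrm a&0&0&\mathrm d\\0&\mathrm b&\mathrm c&0\\
0&\mathrm c&\mathrm b&0\\ \mathrm d&0&0&\mathrm a\end{pmatrix},\qquad
\begin{aligned}
\mathrm a&=\nu\,\vartheta_4(\eta)\vartheta_4(\lambda)\vartheta_1(\lambda+\eta),&
\mathrm b&=\nu\,\vartheta_4(\eta)\vartheta_1(\lambda)\vartheta_4(\lambda+\eta),\\
\mathrm c&=\nu\,\vartheta_1(\eta)\vartheta_4(\lambda)\vartheta_4(\lambda+\eta),&
\mathrm d&=\nu\,\vartheta_1(\eta)\vartheta_1(\lambda)\vartheta_1(\lambda+\eta).
\end{aligned}
\]
It commutes with the permutation $P$, and we set $\check R=PR$. Let
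$(\sigma^{(1)},\dots,\sigma^{(4)})=(1,\sigma^z,\sigma^y,\sigma^x)$, and let
$X^{\adj}=\sigma^yX^t\sigma^y$ be the adjugate of a $2\times2$ matrix. We use the following classical
properties of $R$ \cite{Bax72}:
\begin{gather}
R_{12}(\lambda-\mu)R_{13}(\lambda)R_{23}(\mu)=R_{23}(\mu)R_{13}(\lambda)R_{12}(\lambda-\mu),\label{YB}\\
R(0)=\theta(\eta)P,\qquad R(\lambda)R(-\lambda)=\rho(\lambda),\qquad
R_{12}(\lambda)^{\adj_1}=-R_{12}(-\lambda-\eta),\label{unit}\\
R_{12}(\lambda+2\gamma)=\frac{\theta(\lambda+\eta/2+2\gamma)}{\theta(\lambda+\eta/2)}\,
\sigma_1^{(j)}R_{12}(\lambda)\sigma_1^{(j)}\qquad\text{if }\theta_j(\gamma)=0.\label{perR}
\end{gather}
The three relations \eqref{unit} are called regularity, unitarity and crossing. In \eqref{perR} we
have $2\gamma\in\Gamma$, so the quotient is an exponential.

The boundary matrices are the entire functions
\begin{equation}\label{K}
K^\pm(\lambda)=\theta(2\lambda)\sum_{j=1}^4\frac{c_j^\pm}{\theta_j(\lambda)}\,\sigma^{(j)},
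\qquad c^\pm\in\mathbb{C}^4\setminus\{0\}.
\end{equation}
They solve the reflection equation \cite{IK,HSFY}
\begin{equation}\label{RE}
R_{12}(\lambda-\mu)K_1(\lambda)R_{12}(\lambda+\mu)K_2(\mu)
=K_2(\mu)R_{12}(\lambda+\mu)K_1(\lambda)R_{12}(\lambda-\mu).
\end{equation}
From \eqref{K} we read that $K(-\lambda)=K(\lambda)^{\adj}$, so that $K(\lambda)K(-\lambda)=\det K(\lambda)$,
and that
\begin{equation}\label{perK}
K(\lambda+\pi)=-\sigma^zK(\lambda)\sigma^z,\qquad
K(\lambda+\pi\omega)=-q^{-3}e^{-6i\lambda}\sigma^xK(\lambda)\sigma^x .
\end{equation}
For $z\in\mathbb{C}^N$, the boundary monodromy matrix with auxiliary space $0$, and the transfer
matrix on $(\mathbb{C}^2)^{\otimes N}$, are
\begin{align}
\U(u|z)&=R_{0N}(u-z_N)\cdots R_{01}(u-z_1)\,K_0^-(u)\,R_{01}(u+z_1)\cdots R_{0N}(u+z_N),\label{U}\\
\T(\lambda)&=\tr_0\big[K_0^+(\lambda+\eta/2)\,\U(\lambda-\eta/2|\xi)\big].\label{T}
\end{align}
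The operators $\T(\lambda)$ commute \cite{Skl88}. We denote by $\Sigma_\T$ the set of their joint
eigenvalue functions. As in \cite{FN}, the spectrum is called simple if every joint eigenspace has
dimension one.

By \eqref{W1}, the matrix $\vartheta_4(2\lambda)K(\lambda;\zeta,\kappa,\tau)$ of \cite{FN} has the
form \eqref{K}, with
\[
(c_1:c_2:c_3:c_4)=\big(\theta_1(\zeta):\theta_2(\zeta):i\kappa'\theta_3(0)\sinh\tau:
\kappa'\theta_4(0)\cosh\tau\big),\qquad \kappa'=2\kappa\,\vartheta_4^2(\zeta)/\vartheta_4^2(0).
\]
So \eqref{T} is the transfer matrix of \cite{FN} multiplied by
$\vartheta_4(2\lambda+\eta)\vartheta_4(2\lambda-\eta)$, and its eigenvalues are the functions called
$\widehat{\mathsf t}$ there.

\subsection{Properties of the transfer matrix}\label{sec:prop}

Let $|\epsilon\rangle=e_1\otimes e_2-e_2\otimes e_1$ and let $\langle\epsilon|$ be its transpose. Then
$X_2|\epsilon\rangle=X_1^{\adj}|\epsilon\rangle$ and $\langle\epsilon|X_1|\epsilon\rangle=\tr X$.

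\begin{lemma}
Every matrix $K$ of the form \eqref{K} satisfies
\begin{align}
\tr_0\big[K_0(\lambda+\eta)\check R_{01}(2\lambda)\big]&=\theta(2\lambda+2\eta)K_1(\lambda),\label{trace}\\
\check R_{12}(2\lambda)K_1(\lambda-\eta/2)|\epsilon\rangle
&=\theta(\eta-2\lambda)K_1(-\lambda-\eta/2)|\epsilon\rangle,\label{cr1}\\
\langle\epsilon|K_1(\eta/2-\lambda)\check R_{12}(2\lambda)
&=\theta(\eta-2\lambda)\langle\epsilon|K_1(\lambda+\eta/2).\label{cr2}
\end{align}
\end{lemma}

\begin{proof}
The matrices $\sigma^{(j)}$ are eigenvectors of the map $X\mapsto\tr_0[X_0\check R_{01}]$, with
eigenvalues $\mathrm a+\mathrm c$, $\mathrm a-\mathrm c$, $\mathrm b-\mathrm d$, $\mathrm b+\mathrm d$.
The vectors $\sigma_1^{(j)}|\epsilon\rangle$ and the covectors $\langle\epsilon|\sigma_1^{(j)}$ are
eigenvectors of $\check R_{12}$, with eigenvalues $\mathrm c-\mathrm b$, $\mathrm c+\mathrm b$,
$\mathrm a+\mathrm d$, $\mathrm a-\mathrm d$. The cases $y=0$ and $y=x$ of \eqref{W1} give
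$\theta(2x)=\nu\vartheta_4(2x)\theta_1(x)\theta_2(x)=\nu\vartheta_1(2x)\theta_3(x)\theta_4(x)$.
Hence, by \eqref{W1} again, the two lists of eigenvalues at the argument $2\lambda$ are
\[
\theta(2\lambda)\frac{\theta_j(\lambda+\eta)}{\theta_j(\lambda)}\qquad\text{and}\qquad
\theta(2\lambda+\eta)\frac{\theta_j(\eta/2-\lambda)}{\theta_j(\eta/2+\lambda)},\qquad j=1,\dots,4 .
\]
The three identities now hold term by term in \eqref{K}.
\end{proof}

Let $\mathcal E$ be the space of even entire functions such that $t(\lambda+\pi)=t(\lambda)$ and
$t(\lambda+\pi\omega)=(e^{-2i\lambda}/q)^{2N+6}\,t(\lambda)$. With
$(\gamma_1,\dots,\gamma_4)=-\frac\pi2(0,1,\omega,1+\omega)$, we introduce the points
\[
\zeta_{-a}=\eta/2+\gamma_a\quad(1\le a\le4),\qquad
\zeta_n^{(h)}=\xi_n+(h-\tfrac12)\eta\quad(1\le n\le N,\ h=0,1).
\]

\begin{lemma}\label{analytic}
The matrix elements of $\T(\lambda)$ belong to $\mathcal E$, and $\T(\zeta_{-a})$ is the scalar
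\begin{equation}
t_a=\tr\big[K^+(\eta+\gamma_a)K^-(\gamma_a)\big]\prod_{n=1}^N\rho(\xi_n+\gamma_a)\,
\frac{\theta(\eta/2-\xi_n+\gamma_a)}{\theta(\eta/2-\xi_n-\gamma_a)}.\label{ta}
\end{equation}
\end{lemma}

\begin{proof}
The quasi-periodicity follows from \eqref{perR} and \eqref{perK}. Let
$M_0(\lambda)=R_{0N}(\lambda-\xi_N-\eta/2)\cdots R_{01}(\lambda-\xi_1-\eta/2)$. By crossing, with
$|\epsilon\rangle$ taken in two auxiliary spaces $0$ and $0'$,
\[
\T(\lambda)=(-1)^N\langle\epsilon|K_0^+(\lambda+\eta/2)\,M_0(\lambda)M_{0'}(-\lambda)\,
K_0^-(\lambda-\eta/2)|\epsilon\rangle .
\]
Multiply by $\theta(\eta-2\lambda)$ and create $\check R_{00'}(2\lambda)$ on the left by \eqref{cr2}.
By \eqref{YB} it passes through $M_0(\lambda)M_{0'}(-\lambda)$ and exchanges the two arguments.
Absorbing it on the right by \eqref{cr1} gives $\theta(\eta-2\lambda)\T(-\lambda)$. So $\T$ is even.

Finally, $K^-(\gamma_a)$ is a multiple of the $\sigma^{(j)}$ for which $\theta_j(\gamma_a)=0$. By
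\eqref{perR} and unitarity, $R_{0n}(\gamma_a-\xi_n)\sigma_0^{(j)}R_{0n}(\gamma_a+\xi_n)$ equals
$\sigma_0^{(j)}$ times the $n$-th factor in \eqref{ta}. Apply this for $n=1,\dots,N$.
\end{proof}

From now on we assume that the $2N+4$ points $\zeta_{-a}$, $\zeta_n^{(h)}$ are distinct modulo
$\Gamma$ and sign, that is
\begin{equation}\label{cond}
2\eta,\quad 2\xi_n+2r\eta,\quad \xi_n\pm\xi_m+r\eta\ \notin\Gamma\qquad(m\ne n,\ r=0,\pm1).
\end{equation}
For $\bh\in\{0,1\}^N$ let $Z_\bh=\{\zeta_{-1},\dots,\zeta_{-4},\zeta_1^{(h_1)},\dots,\zeta_N^{(h_N)}\}$.
To a point $p\in Z_\bh$ we attach the function
\[
\prod_{p'\in Z_\bh\setminus\{p\}}\frac{\theta(\lambda-p')\theta(\lambda+p')}{\theta(p-p')\theta(p+p')}
\ \in\mathcal E,
\]
written $l^\bh_{-a}(\lambda)$ if $p=\zeta_{-a}$ and $l^\bh_n(\lambda)$ if $p=\zeta_n^{(h_n)}$. Every
$t\in\mathcal E$ satisfies
\begin{equation}\label{interp}
t(\lambda)=\sum_{a=1}^4l^\bh_{-a}(\lambda)\,t(\zeta_{-a})+\sum_{n=1}^Nl^\bh_n(\lambda)\,t(\zeta_n^{(h_n)}).
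\end{equation}
Indeed, a non-zero element of $\mathcal E$ has $2N+6$ zeros modulo $\Gamma$. Its zeros at half-periods
have even order, because its quotient by $\theta^{2N+6}$ is even and elliptic. The difference of the
two sides of \eqref{interp} vanishes on $\pm Z_\bh$, which accounts for $2N+8$ zeros, so it is zero.

\section{Baxter's vectors}

For $w\in\mathbb{C}^2$ let $\bar w$ be the covector $\det(w,\cdot)$. Then $\bar ww=0$ and
$\overline{Xw}=\bar wX^{\adj}$. The vector
$v(\lambda)=(\vartheta_2(\lambda),\vartheta_3(\lambda))^t$ is even in $\lambda$ and never zero. Of
Baxter's intertwining relations \cite{Bax73} we need only the one-term relation
\begin{equation}\label{B1}
R_{12}(\lambda-\mu)\,v_1(\lambda)v_2(\mu-\eta)=\theta(\lambda-\mu+\eta)\,v_1(\lambda-\eta)v_2(\mu).
\end{equation}
By crossing it has the two equivalent forms
\begin{align}
\bar v_1(\lambda+\eta)\bar v_2(\mu)\,R_{12}(\lambda-\mu)
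&=\theta(\lambda-\mu+\eta)\,\bar v_1(\lambda)\bar v_2(\mu+\eta),\label{B2}\\
\bar v_1(\lambda)\,R_{12}(\lambda-\mu)\,v_2(\mu)
&=\theta(\lambda-\mu)\,\bar v_1(\lambda+\eta)\,v_2(\mu-\eta).\label{B3}
\end{align}
For \eqref{B2}, apply the bar in both spaces, replace $(\lambda,\mu)$ by $(-\mu,-\lambda)$ and exchange
the spaces. For \eqref{B3}, apply the bar in the first space and replace $(\lambda,\mu)$ by
$(-\lambda,\eta-\mu)$.

The four identities \eqref{W2} evaluate $\bar v(s-\lambda)\sigma^{(j)}v(s+\lambda)$, and give
\begin{equation}\label{phi}
\begin{gathered}
\bar v(s-\lambda)K^\pm(\lambda)v(s+\lambda)=\theta(2\lambda)\,\varphi_\pm(s),\\
\varphi_\pm=c_1^\pm\theta_1-c_2^\pm\theta_2+ic_3^\pm\theta_3-c_4^\pm\theta_4 .
\end{gathered}
\end{equation}
The functions $\varphi_\pm$ are non-zero, $2\pi$-periodic, and satisfy
$\varphi_\pm(s+2\pi\omega)=q^{-4}e^{-4is}\varphi_\pm(s)$. So each has four zeros modulo $2\Gamma$.
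\emph{We fix a zero $s$ of $\varphi_+$.} By \eqref{phi} there is then a scalar function $g_+$ such that
\begin{equation}\label{Kv}
K^+(\lambda)v(s+\lambda)=g_+(\lambda)v(s-\lambda),\qquad
\bar v(s-\lambda)K^+(\lambda)=g_+(-\lambda)\bar v(s+\lambda).
\end{equation}
The second relation is the bar of the first one at $-\lambda$. Applying the first one twice gives
$g_+(\lambda)g_+(-\lambda)=\det K^+(\lambda)$. Finally we set
\begin{equation}\label{Delta}
\Delta=\prod_{k=1}^N\varphi_-\big((N+1-2k)\eta-s\big).
\end{equation}

\section{SOV representations}\label{sec:sov}

In this section we assume $\det K^-(\xi_n)\neq0$ for all $n$. For $y=\pm\xi_n$ we choose numbers
$g_-(y)$ with $g_-(y)g_-(-y)=\det K^-(y)$, and we define the non-zero numbers
\begin{equation}\label{f}
f(y)=\theta(\eta)\,g_-(y)\prod_{m\ne n}\theta(\eta+y-\xi_m)\theta(\eta+y+\xi_m).
\end{equation}

\subsection{Signed permutations of the inhomogeneities}

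The group of signed permutations is generated by $p_0$, which changes the sign of $z_1$, and by the
transpositions $p_n$ of $z_n$ and $z_{n+1}$, $1\le n<N$. By \eqref{cond} it acts freely on the orbit
$\mathcal O$ of $\xi=(\xi_1,\dots,\xi_N)$. For $z\in\mathcal O$ set
\begin{equation}\label{C}
C(p_0z,z)=\frac{K_1^-(-z_1)}{g_-(-z_1)},\qquad
C(p_nz,z)=\frac{\check R_{n,n+1}(z_n-z_{n+1})}{\theta(z_n-z_{n+1}+\eta)}.
\end{equation}

\begin{lemma}
The product $C(z',z)$ of the operators \eqref{C} along a path from $z$ to $z'$ in $\mathcal O$ does
not depend on the path. It is invertible, and
\begin{equation}\label{inter}
C(z',z)\,\U(u|z)=\U(u|z')\,C(z',z).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check the Coxeter relations. The relations $p_n^2=1$ follow from the unitarity of $R$
and from $K^-(y)K^-(-y)=g_-(y)g_-(-y)$. The braid relations among $p_1,\dots,p_{N-1}$ are \eqref{YB},
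and $p_0p_1p_0p_1=p_1p_0p_1p_0$ is \eqref{RE}; in each case the two sides have the same denominators.
Non-adjacent generators act on disjoint sites. For a single step, \eqref{inter} is \eqref{RE} with
$(\lambda,\mu)=(u,-z_1)$ in the case of $p_0$. In the case of $p_n$ it is \eqref{YB}, used once on
each side of $K_0^-(u)$.
\end{proof}

We write $C_z=C(z,\xi)$, so that $C(z',z)=C_{z'}C_z^{-1}$.

\begin{lemma}\label{last}
Let $z=(z_1,\dots,z_{N-1},-y)\in\mathcal O$ and $z^*=(z_1,\dots,z_{N-1},y)$. Then
\begin{equation}\label{Tlast}
\U(y|\xi)=f(y)\,C_z^{-1}\check R_{0N}(2y)\,C_{z^*},\qquad
\T(\eta/2+y)=\theta(2\eta+2y)f(y)\,C_z^{-1}K_N^+(y)\,C_{z^*}.
\end{equation}
\end{lemma}

\begin{proof}
The last factor of $\U(y|z)$ is $\theta(\eta)P_{0N}$. Moving it to the left gives
$\U(y|z)=\theta(\eta)\check R_{0N}(2y)F$, where
\begin{align*}
F&=R_{N,N-1}(y-z_{N-1})\cdots R_{N1}(y-z_1)\,K_N^-(y)\,R_{N1}(y+z_1)\cdots R_{N,N-1}(y+z_{N-1})\\
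&=\check R_{N-1,N}(y-z_{N-1})\cdots\check R_{12}(y-z_1)\,K_1^-(y)\,
\check R_{12}(z_1+y)\cdots\check R_{N-1,N}(z_{N-1}+y).
\end{align*}
The second line is the product of the numerators in \eqref{C} along the path which brings $-y$ to the
first place, changes its sign, and brings it back. Hence $\theta(\eta)F=f(y)C(z^*,z)$. The first
formula follows by \eqref{inter}, and the second one by \eqref{trace}.
\end{proof}

\subsection{Left and right SOV states}

For $z\in\mathcal O$ we define two product states and carry them back to the original chain:
\begin{equation}\label{states}
\begin{aligned}
\bar\Omega(z)&=\bigotimes_{n=1}^N\bar v\big(z_n+s-(N-n)\eta\big),&\qquad
\langle z|&=\bar\Omega(z)\,C_z,\\
\Omega(z)&=\bigotimes_{n=1}^Nv\big(z_n+s+(N-n)\eta\big),&
|z\rangle&=C_z^{-1}\,\Omega(z).
\end{aligned}
\end{equation}

\begin{proposition}\label{action}
The states $\langle z|$ and $|z\rangle$ do not depend on the order of the entries of $z$. If $z^*$ is
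obtained from $z$ by replacing one entry $-y$ by $y$, then
\begin{equation}\label{act}
\begin{aligned}
\langle z|\,\T(\eta/2+y)&=\theta(2\eta+2y)f(y)g_+(-y)\,\langle z^*|,\\
\T(\eta/2+y)\,|z^*\rangle&=\theta(2\eta+2y)f(y)g_+(y)\,|z\rangle .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $n\ge1$, the relations \eqref{B1} and \eqref{B2} on the sites $n,n+1$ say that
$C(p_nz,z)\Omega(z)=\Omega(p_nz)$ and $\bar\Omega(p_nz)C(p_nz,z)=\bar\Omega(z)$. This is the first
statement. We may therefore assume that $-y$ is the last entry, and then \eqref{act} follows from
\eqref{Tlast} and \eqref{Kv}.
\end{proof}

\begin{proposition}\label{pairing}
If $z$ and $z'$ have an entry in common, then $\langle z'|z\rangle=0$. Moreover,
\begin{equation}\label{diag}
\langle-z|z\rangle=\Delta\prod_{n=1}^N\frac{\theta(-2z_n)}{g_-(-z_n)}
\prod_{m<n}\frac{\theta(-z_m-z_n)}{\theta(\eta-z_m-z_n)} .
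\end{equation}
\end{proposition}

\begin{proof}
We have $\langle z'|z\rangle=\bar\Omega(z')C(z',z)\Omega(z)$, and we may order $z$ and $z'$ as we like.
If they have a common entry $y$, put it last in both. Then $z'$ is reached from $z$ by
$p_0,\dots,p_{N-2}$, so $C(z',z)$ does not act on the site $N$. This site contributes the factor
$\bar v(y+s)v(y+s)=0$.

Now take $z'=(-z_N,\dots,-z_1)$, and write $G_N(s|z)=\bar\Omega(z')C(z',z)\Omega(z)$ for an arbitrary
complex $s$. We go from $z$ to $z'$ through $z''=(z_2,\dots,z_N,-z_1)$. The operator $C(z',z'')$ acts
on the first $N-1$ sites, and it is the one which occurs in $G_{N-1}(\,\cdot\,|z_2,\dots,z_N)$. The
other factor is
\[
C(z'',z)=\frac{\Pi\,R_{1N}(-z_1-z_N)\cdots R_{12}(-z_1-z_2)\,K_1^-(-z_1)}
{g_-(-z_1)\prod_{n\ge2}\theta(\eta-z_1-z_n)},
\]
where $\Pi=P_{N-1,N}\cdots P_{12}$ moves the first tensor factor to the last place. So the last factor
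$\bar v(s-z_1)$ of $\bar\Omega(z')$ is contracted with the space $1$. With $s_n=s+(N-n)\eta$, the
relation \eqref{B3} reads
\[
\bar v_1(s_n-z_1)\,R_{1n}(-z_1-z_n)\,v_n(s_n+z_n)
=\theta(-z_1-z_n)\,\bar v_1(s_{n-1}-z_1)\,v_n(s_n-\eta+z_n).
\]
Used for $n=N,\dots,2$, it removes all the $R_{1n}$. What remains in the space $1$ is
\[
\bar v(s_1-z_1)K^-(-z_1)v(s_1+z_1)=\theta(-2z_1)\,\varphi_-(-s_1),
\]
by \eqref{phi} and the evenness of $v$. What remains in the other spaces are the product states of
$N-1$ sites, with $s-\eta$ in place of $s$. Hence
\[
G_N(s|z)=\varphi_-\big((1-N)\eta-s\big)\,\frac{\theta(-2z_1)}{g_-(-z_1)}
\prod_{n\ge2}\frac{\theta(-z_1-z_n)}{\theta(\eta-z_1-z_n)}\ G_{N-1}(s-\eta|z_2,\dots,z_N).
\]
Together with $G_0=1$, this gives \eqref{diag}.
\end{proof}

\subsection{Decomposition of the identity}

It remains to label and normalize the states. For $\bh\in\{0,1\}^N$ let $z^\bh_n=(2h_n-1)\xi_n$, so
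that $\eta/2+z_n^\bh=\pm\zeta_n^{(h_n)}$. Let $\bh^{[n]}$ be $\bh$ with $h_n$ replaced by $1-h_n$.
Writing $z=z^\bh$, we define the non-zero weight
\begin{equation}\label{V}
V_\bh=\prod_{m<n}\theta\big(\zeta_n^{(h_n)}-\zeta_m^{(h_m)}\big)\theta\big(\zeta_n^{(h_n)}+\zeta_m^{(h_m)}\big)
=\prod_{m<n}\theta(z_n-z_m)\theta(\eta+z_n+z_m).
\end{equation}
By \eqref{f},
\[
\prod_{n}\frac{f(z_n)}{g_-(z_n)}=\theta(\eta)^N\prod_{m<n}\rho(z_n-z_m)\rho(z_n+z_m)\,
\frac{\theta(\eta+z_n+z_m)}{\theta(\eta-z_n-z_m)} .
\]
The products $\theta(z_n-z_m)\theta(z_n+z_m)$, $\rho(z_n-z_m)\rho(z_n+z_m)$ and $g_-(z_n)g_-(-z_n)$ do
not depend on $\bh$. So \eqref{diag} becomes
$V_\bh\langle-z|z\rangle=\mathsf c\,\Delta\prod_n\theta(2z_n)f(z_n)$, with a constant $\mathsf c\neq0$
independent of $\bh$. We set
\begin{gather}
\langle\bh|=\langle-z^\bh|,\qquad
|\bh\rangle=\frac{|z^\bh\rangle}{\mathsf c\prod_n\theta(2z_n^\bh)f(z_n^\bh)},\label{hstates}\\
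\A(y)=\theta(2\eta+2y)f(y)g_+(-y),\qquad \D(y)=\frac{\theta(2y+2\eta)}{\theta(2y-2\eta)}\,\A(-y).\label{AD}
\end{gather}
Since $\T$ is even, Propositions \ref{action} and \ref{pairing} now read
\begin{gather}
\langle\bh|\,\T(\zeta_n^{(h_n)})=\A(z_n^\bh)\,\langle\bh^{[n]}|,\qquad
\T(\zeta_n^{(h_n)})\,|\bh\rangle=\D(z_n^\bh)\,|\bh^{[n]}\rangle,\label{sep}\\
\langle\bh|\bk\rangle=\delta_{\bh,\bk}\,\Delta/V_\bh .\label{orth}
\end{gather}
Both $\A(\xi_n)\A(-\xi_n)$ and $\D(\xi_n)\D(-\xi_n)$ are equal to
\begin{equation}\label{qn}
q_n=\theta(\eta)^2\theta(2\eta+2\xi_n)\theta(2\eta-2\xi_n)\det K^+(\xi_n)\det K^-(\xi_n)
\prod_{m\ne n}\rho(\xi_n-\xi_m)\rho(\xi_n+\xi_m).
\end{equation}

\begin{proposition}\label{basis}
If $\Delta\ne0$, the families $\langle\bh|$ and $|\bh\rangle$ are bases, and
$\sum_\bh V_\bh|\bh\rangle\langle\bh|=\Delta\,\mathbb I$. If $\Delta=0$, neither family is a basis.
\end{proposition}

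\begin{proof}
The first statement follows from \eqref{orth}. If $\Delta=0$, each family is annihilated by the
states of the other one, and these are non-zero.
\end{proof}

\section{Characterization of the transfer matrix spectrum}\label{sec:spec}

\subsection{Eigenvalues and eigenstates}

Let $l_n=l_n^{\mathbf 0}$ and $j=\sum_{a=1}^4t_a\,l_{-a}^{\mathbf 0}$. The numbers $t_a$ and $q_n$ are
defined by \eqref{ta} and \eqref{qn} for all $c^\pm$.

\begin{theorem}\label{main}
Assume \eqref{cond}. For all values of the boundary parameters, $\Sigma_\T$ is the set of the functions
$t(\lambda)=j(\lambda)+\sum_{a=1}^Nl_a(\lambda)x_a$ such that
\begin{equation}\label{system}
x_n\sum_{a=1}^Nl_a(\zeta_n^{(1)})\,x_a+x_n\,j(\zeta_n^{(1)})=q_n,\qquad n=1,\dots,N.
\end{equation}
Suppose moreover that all $q_n\neq0$, and that the zero $s$ of $\varphi_+$ gives $\Delta\ne0$. Then
the spectrum is simple, and for $t\in\Sigma_\T$:
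\begin{itemize}
\item[\textsf{R)}] the right eigenspace is spanned by
\begin{equation}\label{right}
|t\rangle=\sum_\bh\prod_{n=1}^NQ_t(\zeta_n^{(h_n)})\,V_\bh\,|\bh\rangle,\qquad
\frac{Q_t(\zeta_n^{(1)})}{Q_t(\zeta_n^{(0)})}=\frac{t(\zeta_n^{(0)})}{\A(-\xi_n)};
\end{equation}
\item[\textsf{L)}] the left eigenspace is spanned by
\begin{equation}\label{left}
\langle t|=\sum_\bh\prod_{n=1}^N\bar Q_t(\zeta_n^{(h_n)})\,V_\bh\,\langle\bh|,\qquad
\frac{\bar Q_t(\zeta_n^{(1)})}{\bar Q_t(\zeta_n^{(0)})}=\frac{t(\zeta_n^{(0)})}{\D(-\xi_n)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For arbitrary $c^\pm$, consider the operators on functions $\Psi:\{0,1\}^N\to\mathbb{C}$ given by
\[
(L(\lambda)\Psi)(\bh)=\sum_{a=1}^4l_{-a}^\bh(\lambda)\,t_a\,\Psi(\bh)
+\sum_{n=1}^Nl_n^\bh(\lambda)\,q_n^{h_n}\,\Psi(\bh^{[n]}).
\]
By \eqref{interp}, a function $\Psi\neq0$ satisfies $L(\lambda)\Psi=t(\lambda)\Psi$ for all $\lambda$
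if and only if $t\in\mathcal E$, $t(\zeta_{-a})=t_a$, and
\[
t(\zeta_n^{(h_n)})\,\Psi(\bh)=q_n^{h_n}\,\Psi(\bh^{[n]})\qquad\text{for all }n\text{ and }\bh .
\]
Put $x_n=t(\zeta_n^{(0)})$. The first two conditions say that $t=j+\sum_al_ax_a$. The equations with
$h_n=0$ say that $\Psi(\bh)=\Psi(\mathbf 0)\prod_nx_n^{h_n}$. Those with $h_n=1$ then reduce to
$x_n\,t(\zeta_n^{(1)})=q_n$, which is \eqref{system}. So the joint eigenvalues of $L$ are the
functions listed in the theorem, and they are simple.

Suppose that all $q_n\ne0$ and $\Delta\neq0$. By Proposition \ref{basis}, the map
\[
|\psi\rangle\longmapsto\Psi(\bh)=\langle\bh|\psi\rangle\prod_n\A(-\xi_n)^{h_n}
\]
is an isomorphism. It turns $\T(\lambda)$ into $L(\lambda)$: interpolate $\langle\bh|\T(\lambda)$ on
$Z_\bh$, using Lemma \ref{analytic} and \eqref{sep}. This proves the description of $\Sigma_\T$ and
the simplicity in this case. It also gives
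$\langle\bh|t\rangle\propto\prod_n(x_n/\A(-\xi_n))^{h_n}$, which is \eqref{right} by the decomposition
of the identity. The map $\langle\psi|\mapsto\langle\psi|\bh\rangle\prod_n\D(-\xi_n)^{h_n}$ gives
\eqref{left} in the same way.

The parameters just treated are dense. Indeed, $c^+$ has only to avoid the quadrics
$\det K^+(\xi_n)=0$. Once $c^+$ and $s$ are fixed, $c^-$ has only to avoid the quadrics
$\det K^-(\xi_n)=0$ and the $N$ hyperplanes on which $\Delta$ vanishes. Now $\T$ and $L$ are
polynomial in $c^\pm$. So for all $c^\pm$ the $L(\lambda)$ commute, and
\[
\det\Big(X-\sum_{p\in Z_{\mathbf 0}}\mu_p\T(p)\Big)=\det\Big(X-\sum_{p\in Z_{\mathbf 0}}\mu_pL(p)\Big)
\]
as polynomials in $X$ and the $\mu_p$. For a commuting family, such a determinant is the product of
the factors $X-\sum_p\mu_pt(p)$ over the joint eigenvalues $t$, with positive multiplicities. By unique
factorization and \eqref{interp}, $\T$ and $L$ have the same joint eigenvalues.
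\end{proof}

\subsection{Comparison with the original statement}\label{sec:comp}

The proof is complete. The following remarks relate Theorem \ref{main} to \cite[Theorem 5.2]{FN}.

\paragraph{The states.} Put $s=(\alpha-\beta)\eta$, where $\alpha,\beta$ are the gauge parameters of
\cite{FN}. By \eqref{phi}, the gauge condition $K_+^{(L)}(\lambda|\beta)_{12}=0$ imposed there is
$\varphi_+(s)=0$. The states $\langle\beta,\bh|$ and $|\beta+2,\bh\rangle$ are defined there, up to
normalization, by acting on $\bar\Omega(\xi)$ and $\Omega(\xi)$ with operators
$\mathcal A_-(\eta/2-\xi_n|\beta+2)$ and $\mathcal D_-(\eta/2+\xi_n|\beta+2)$. At the argument
$\eta/2+y$, these are contractions in the auxiliary space of $\bar v_0(s+\eta+y)\,\U(y|\xi)$ and of
$\U(y|\xi)\,v_0(s-\eta-y)$ respectively. In the notation of Proposition \ref{action}, the relations
\eqref{Tlast}, \eqref{B2} and \eqref{B1} give
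\begin{align*}
\bar v_0(s+\eta+y)\,\langle z|\;\U(y|\xi)&=\theta(2y+\eta)f(y)\,\bar v_0(s+\eta-y)\,\langle z^*|,\\
\U(y|\xi)\;v_0(s-\eta-y)\,|z^*\rangle&=\theta(2y+\eta)f(y)\,v_0(s-\eta+y)\,|z\rangle .
\end{align*}
So each of these operators changes one sign, with a factor independent of the other signs. The states
of \cite{FN} are thus our $\langle\bh|$ and $|\bh\rangle$, multiplied by products of one-site
constants. Such constants are absorbed in $\A$, $\D$, $Q_t$ and $\bar Q_t$.

\paragraph{The weight.} The addition formula
$\theta_3^2(0)\theta(x-y)\theta(x+y)=\theta_4^2(x)\theta_2^2(y)-\theta_2^2(x)\theta_4^2(y)$ gives
\begin{equation}\label{Vdet}
V_\bh=\det_{1\le a,b\le N}\big[e_b(\zeta_a^{(h_a)})\big],\qquad
e_b(\lambda)=\theta_4^{2b-2}(\lambda)\,\theta_2^{2N-2b}(\lambda)/\theta_3^{N-1}(0).
\end{equation}
This is the homogeneous form of the Vandermonde determinant in the variable $\theta_4^2/\theta_2^2$.
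In \cite{FN} this variable is printed with modulus $2\omega$. Our computation gives modulus $\omega$,
in agreement with \cite{NT24}.

\paragraph{The inhomogeneities.} Only $\xi_n-\xi_m+r\eta\notin\Gamma$ is listed in \cite{FN}. But the
statement and proof given there also use that the functions $l_a$ are defined, that the Vandermonde
weights are non-zero, and that the coefficients of the separate equations are non-zero, which means
$q_n\neq0$. These three requirements together are equivalent to \eqref{cond} and $q_n\neq0$.

\paragraph{The boundary parameters.} By \eqref{phi}, the conditions $K_-(\lambda|\beta)_{12}\ne0$ and
$\tilde K_-(\lambda|-\beta)_{21}\neq0$ of \cite{FN} say that the factors $k=1$ and $k=N$ of
\eqref{Delta} are non-zero. Proposition \ref{basis} shows that the SOV bases of that paper exist only
if all $N$ factors are non-zero. (A product of this type appears in the normalization of the XXZ bases
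in \cite{KMNT}.) The two extreme factors do not suffice for simplicity either. Take $N=3$ and scalar
$K^\pm$, that is $\kappa_\pm=0$ and $\zeta_\pm=\pi/2$. With $s=0$ we have
$\Delta\propto\theta(2\eta)\theta(0)\theta(-2\eta)$, so only the middle factor vanishes. In this case
$\T(\lambda)$ commutes with $\sigma_1^x\sigma_2^x\sigma_3^x$ and $\sigma_1^z\sigma_2^z\sigma_3^z$.
These two operators anticommute, so no eigenspace has dimension one.

Such cases are rare, because any zero $s$ may be used. If $\Delta=0$ for every choice of $s$, the four
zeros of $\varphi_+$ lie in a set of at most $4N$ points modulo $2\Gamma$ determined by $K^-$. The zeros
determine $\varphi_+$ up to a constant. So for each $K^-$, the condition on $\Delta$ excludes only
finitely many $K^+$ up to normalization.

Even for $\Delta=0$, the expressions \eqref{right} and \eqref{left} solve the eigenvalue equations when
all $q_n\ne0$; only their non-vanishing and uniqueness can fail. To see this, use \eqref{interp} and
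\eqref{sep} to write $\langle\bh|\T(\lambda)=\sum_\bk a_{\bh\bk}\langle\bk|$ and
$\T(\lambda)|\bk\rangle=\sum_\bh|\bh\rangle d_{\bh\bk}$. By the first paragraph of the proof, the
products of the $Q_t$ form a right eigenvector of $(a_{\bh\bk})$, and those of the $\bar Q_t$ a left
eigenvector of $(d_{\bh\bk})$. So it suffices that $V_\bh a_{\bh\bk}=d_{\bh\bk}V_\bk$. This is trivial
unless $\bk=\bh^{[n]}$. In that case, after division by $\A(z_n^\bh)$, it does not involve $c^\pm$, by
\eqref{AD}. It holds for $\Delta\neq0$ by \eqref{orth}, and hence always.

\section{Scalar products}

The determinant formula of \cite[Theorem 6.1]{FN} follows from \eqref{orth} by the argument given there.

\begin{theorem}
Under the assumptions of Section \ref{sec:sov}, the separate states
\[
\langle u|=\sum_\bh\prod_{a=1}^Nu_a(\zeta_a^{(h_a)})\,V_\bh\langle\bh|,\qquad
|w\rangle=\sum_\bh\prod_{a=1}^Nw_a(\zeta_a^{(h_a)})\,V_\bh|\bh\rangle
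\]
satisfy
\[
\langle u|w\rangle=\Delta\det_{1\le a,b\le N}\Big[\sum_{h=0}^1
u_a(\zeta_a^{(h)})\,w_a(\zeta_a^{(h)})\,e_b(\zeta_a^{(h)})\Big].
\]
\end{theorem}

\begin{proof}
By \eqref{orth}, $\langle u|w\rangle=\Delta\sum_\bh V_\bh\prod_a(u_aw_a)(\zeta_a^{(h_a)})$. Insert
\eqref{Vdet} and carry out the sum over $h_a$ inside the row $a$.
\end{proof}

\section{Conclusion}

Starting from the standard properties of the $R$- and $K$-matrices and from Baxter's relation
\eqref{B1}, we have obtained, for all inhomogeneities satisfying \eqref{cond}:
\begin{itemize}
\item the left and right SOV states as transported product states, their pairing in closed form, and
the exact condition for them to be bases;
\item the description of the eigenvalues by $N$ quadratic equations, for all boundary parameters;
\item the simplicity of the spectrum, the separate form of the eigenstates and their scalar products,
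whenever the SOV states are bases and the $q_n$ are non-zero.
\end{itemize}
We have not determined the dimensions of the eigenspaces for the remaining boundary parameters. The
example of Section \ref{sec:comp} shows that they can be larger than one.

\begin{small}
\begin{thebibliography}{99}
\bibitem{Skl88} E. K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A
21 (1988) 2375.
\bibitem{IK} T. Inami and H. Konno, \emph{Integrable XYZ spin chain with boundaries}, J. Phys. A 27
(1994) L913.
\bibitem{FN} S. Faldella and G. Niccoli, \emph{SOV approach for integrable quantum models associated to
general representations on spin-1/2 chains of the 8-vertex reflection algebra}, J. Phys. A 47 (2014)
115202, arXiv:1307.5531. Numbering and comments refer to the 2013 arXiv text.
\bibitem{Skl95} E. K. Sklyanin, \emph{Separation of variables. New trends}, Prog. Theor. Phys. Suppl.
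118 (1995) 35.
\bibitem{NT25} G. Niccoli and V. Terras, \emph{On correlation functions of the open XYZ spin 1/2 chain
with boundary fields related by a constraint}, arXiv:2507.20299.
\bibitem{FHSY} H. Fan, B.-Y. Hou, K.-J. Shi and Z.-X. Yang, Nucl. Phys. B 478 (1996) 723.
\bibitem{NT24} G. Niccoli and V. Terras, \emph{The open XYZ spin 1/2 chain: Separation of variables and
scalar products for boundary fields related by a constraint}, SciPost Phys. 19 (2025) 090,
arXiv:2402.04112.
\bibitem{MN} J. M. Maillet and G. Niccoli, \emph{On separation of variables for reflection algebras},
J. Stat. Mech. (2019) 094020, arXiv:1904.00852.
\bibitem{Che} I. Cherednik, \emph{Quantum Knizhnik-Zamolodchikov equations and affine root systems},
Commun. Math. Phys. 150 (1992) 109.
\bibitem{SV} J. Stokman and B. Vlaar, \emph{Koornwinder polynomials and the XXZ spin chain}, J. Approx.
Theory 197 (2015) 69.
\bibitem{Vla} B. Vlaar, \emph{Boundary transfer matrices and boundary quantum KZ equations}, J. Math.
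Phys. 56 (2015) 071705, arXiv:1408.3364.
\bibitem{GZ} S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A 9 (1994) 3841.
\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, Nucl. Phys. B 877 (2013) 152.
\bibitem{Ter} V. Terras, \emph{Drinfel'd twists and functional Bethe ansatz}, Lett. Math. Phys. 48
(1999) 263.
\bibitem{dGN} J. de Gier and A. Nichols, \emph{The two-boundary Temperley-Lieb algebra}, J. Algebra 321
(2009) 1132, arXiv:math/0703338.
\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge
University Press, 2010.
\bibitem{Bax72} R. J. Baxter, Ann. Phys. 70 (1972) 193; \emph{Exactly Solved Models in Statistical
Mechanics}, Academic Press, 1982. For the present normalization see \cite[Section 2]{NT24}.
\bibitem{HSFY} B.-Y. Hou, K.-J. Shi, H. Fan and Z.-X. Yang, Commun. Theor. Phys. 23 (1995) 163.
\bibitem{Bax73} R. J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional
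anisotropic Heisenberg chain I, II}, Ann. Phys. 76 (1973) 1, 25.
\bibitem{KMNT} N. Kitanine, J. M. Maillet, G. Niccoli and V. Terras, \emph{The open XXZ spin chain in
the SoV framework: scalar product of separate states}, J. Phys. A 51 (2018) 485201, arXiv:1807.05197.
\end{thebibliography}
\end{small}

\end{document}
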